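# A short proof of the Hoare–Smyth commutation theorem for well-filtered dcpos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Li characterized the well-filtered dcpos on which the Hoare and Smyth power constructions commute. Their proof depends on the Xi–Lawson well-filteredness theorem and the Jia–Jung–Li coherence theorem. We replace both by one short lemma, proved from the definitions and Zorn's lemma. The same lemma shows that Hou and Li's property (KC) is equivalent to consonance for every poset. It also identifies their composite monad with double exponentiation on all well-filtered dcpos.

## 1. Introduction

### Definitions and statement

Directed and filtered families are nonempty. Unless stated otherwise, a poset $P$ carries its Scott topology $\sigma(P)$. Its closed sets are the lower sets closed under existing directed suprema, and its saturated sets are the upper sets.

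Let $\mathcal H(P)$ be the set of closed subsets of $P$, ordered by inclusion. Let $\mathcal Q(P)$ be the set of compact saturated subsets, ordered by reverse inclusion. Both contain $\emptyset$. The sets
$$\Box U=\{K\in\mathcal Q(P):K\subseteq U\},\qquad U\in\sigma(P),$$
form a base of the *upper Vietoris topology* on $\mathcal Q(P)$.

A dcpo is *well-filtered* if every open set containing the intersection of a filtered family of compact saturated sets contains a member of that family.

A poset $P$ has *property (KC)* if, for every $\mathcal K\in\mathcal{QH}(P)$, every open set that meets all members of $\mathcal K$ contains some $K\in\mathcal Q(P)$ that meets all members of $\mathcal K$.

For a dcpo $L$ and families $\mathcal A\subseteq\mathcal Q(L)$ and $\mathcal K\subseteq\mathcal H(L)$, put
$$
\begin{aligned}
\phi(\mathcal A)&=\{A\in\mathcal H(L): A\cap K\ne\emptyset\text{ for all }K\in\mathcal A\},\\
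\psi(\mathcal K)&=\{K\in\mathcal Q(L): A\cap K\ne\emptyset\text{ for all }A\in\mathcal K\}.
\end{aligned}
$$

**Theorem 1** (Hou–Li [5, Lemma 4.3 and Theorem 4.9]). *Let $L$ be a well-filtered dcpo. These formulas define order-preserving maps*
$$\phi:\mathcal{HQ}(L)\to\mathcal{QH}(L),\qquad \psi:\mathcal{QH}(L)\to\mathcal{HQ}(L).$$
*They are mutually inverse isomorphisms if and only if both of the following hold:*

* (i) *every Scott open subset of $\mathcal Q(L)$ is upper Vietoris open;*
* (ii) *$L$ has property (KC).*

### Previous work

Heckmann [4] proved an analogue for strongly compact sets. De Brecht and Kawai [2] proved that the lower and upper powerspaces of a space, with their Vietoris topologies, commute exactly when the space is consonant. Goubault-Larrecq [3] recently presented their construction as a Birkhoff polarity.

The only earlier proof of Theorem 1 that I know is Hou and Li's. Its substantial step is to show that $\phi(\mathcal A)$ is *Scott* compact in $\mathcal H(L)$. They write $\phi(\mathcal A)$ as an intersection of compact saturated sets and invoke two theorems:

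* Every complete lattice is well-filtered (Xi and Lawson [7]).
* In a well-filtered dcpo in which all sets ${\uparrow}x\cap{\uparrow}y$ are compact, the intersection of any two compact saturated sets is compact (Jia, Jung and Li [6]).

They then use well-filteredness again to pass from finite to arbitrary intersections. The compactness results of [2] and [3, Lemma 5.1] do not supply this step, because they concern the coarser lower Vietoris topology (see Remark 3).

### What is new

The simplification is Lemma 2, which replaces that whole chain of results. It reduces Scott compactness to closure under filtered intersections, a property that is immediate for $\phi(\mathcal A)$. We neither use nor reprove the well-filteredness or coherence of $\mathcal H(L)$.

The rest of the proof computes $\psi\phi$ and $\phi\psi$, giving necessity and sufficiency together. This part condenses the four arguments in [5, Theorem 4.9] using the polarity viewpoint of [3], and I claim no new idea for it. Sections 2 and 3 contain the entire proof and rely on no cited result.

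Section 4 derives further results from Lemma 2. For every poset $P$ we have $\mathcal{QH}(P)\cong\sigma(\sigma(P))$, and (KC) is equivalent to consonance. Hou and Li obtain these two statements for core-compact posets, where the Scott and lower Vietoris topologies on $\mathcal H(P)$ coincide by Chen, Kou and Lyu [1]. We also answer the closing question of [5], with exponentials taken in the category of dcpos.

## 2. The compactness lemma

We use compactness in its closed-set form: $S$ is compact if and only if, whenever every member of a filtered family of closed sets meets $S$, so does the intersection of the family.

Joins in $\mathcal H(P)$ are closures of unions. Hence $A\mapsto A\cup B$ preserves directed joins for each closed $B$, and $x\mapsto{\downarrow}x$ preserves existing directed suprema. Thus $A\cup{\downarrow}x$ is Scott continuous in each of $A$ and $x$ separately.

**Lemma 2.** *Let $P$ be a poset. Every upper set $\mathcal K\subseteq\mathcal H(P)$ that is closed under filtered intersections is Scott compact.*

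*Proof.* Let $(\mathcal C_i)$ be a filtered family of Scott closed subsets of $\mathcal H(P)$, each meeting $\mathcal K$. Shrinking each $\mathcal C_i$ to the closure of $\mathcal C_i\cap\mathcal K$ keeps the family filtered, so we may assume that $\mathcal C_i\cap\mathcal K$ is dense in $\mathcal C_i$. The intersection $\bigcap_i\mathcal C_i$ has $\emptyset$ as an element and is closed under directed joins. By Zorn's lemma it has a maximal element $M$. It suffices to show that $M\in\mathcal K$.

For $A\in\mathcal H(P)$, put
$$r_i(A)=\{x\in P: A\cup{\downarrow}x\in\mathcal C_i\}.$$
By continuity in $x$, the set $r_i(A)$ is closed. By continuity in $A$, the map $r_i$ reverses inclusion and turns directed joins into filtered intersections. The hypotheses on $\mathcal K$ therefore make $r_i^{-1}(\mathcal K)$ Scott closed. This set contains $\mathcal C_i\cap\mathcal K$, because $A\subseteq r_i(A)$ for $A\in\mathcal C_i$. By density it contains $\mathcal C_i$, so $r_i(M)\in\mathcal K$.

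The sets $r_i(M)$ form a filtered family, since the $\mathcal C_i$ do. By maximality of $M$,
$$\bigcap_i r_i(M)=\Big\{x\in P: M\cup{\downarrow}x\in\bigcap_i\mathcal C_i\Big\}=M.$$
Hence $M\in\mathcal K$. ∎

Choosing a maximal point of a closed set and working one variable at a time are familiar devices in this subject; compare [7] and [6].

**Remark 3.** The lemma fails for the lattice of closed sets of a general space. The nonempty closed subsets of $[0,1]$, with its usual topology, form an upper set $\mathcal K$ that is closed under filtered intersections and is lower Vietoris compact. Each of the decreasing Scott closed families $\{\emptyset\}\cup\{\{1/k\}:k\ge n\}$ meets $\mathcal K$, but their intersection does not.

## 3. Proof of Theorem 1

Let $U$ range over the open subsets of $L$, and write $U^c=L\setminus U$. A set misses $U^c$ exactly when it is contained in $U$. So the definitions of $\phi$ and $\psi$ read
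$$U^c\in\phi(\mathcal A)\iff\Box U\cap\mathcal A=\emptyset,\tag{1}$$
$$\mathcal Q(L)\setminus\psi(\mathcal K)=\bigcup\{\Box U:U^c\in\mathcal K\}.\tag{2}$$
For the same reason, if $\mathcal K$ is an upper set, then
$$U^c\notin\mathcal K\iff U\text{ meets every member of }\mathcal K.\tag{3}$$

**The maps are well defined.** The family $\phi(\mathcal A)$ is an upper set. It is closed under filtered intersections because each $K\in\mathcal A$ is compact. By Lemma 2, $\phi(\mathcal A)\in\mathcal{QH}(L)$.

By (2), $\psi(\mathcal K)\in\mathcal{HQ}(L)$ provided each upper set $\Box U$ is Scott open. Suppose a directed family $(K_j)$ in $\mathcal Q(L)$ has supremum $K\subseteq U$. For $x\in\bigcap_jK_j$, the set ${\uparrow}x$ is an upper bound of the family, so $x\in K$. Thus $\bigcap_jK_j\subseteq U$, and well-filteredness gives some $K_j\in\Box U$.

Both maps reverse inclusion. Since $\mathcal{QH}(L)$ is ordered by reverse inclusion, both preserve order.

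**$\psi\phi=\mathrm{id}$ is equivalent to (i).** By (1) and (2),
$$\mathcal Q(L)\setminus\psi\phi(\mathcal A)=\bigcup\{\Box U:\Box U\cap\mathcal A=\emptyset\}.$$
So $\psi\phi(\mathcal A)$ is the upper Vietoris closure of $\mathcal A$. It equals $\mathcal A$ for every Scott closed $\mathcal A$ exactly when (i) holds.

**$\phi\psi=\mathrm{id}$ is equivalent to (ii).** Let $\mathcal K\in\mathcal{QH}(L)$. By definition, $\mathcal K\subseteq\phi\psi(\mathcal K)$. By (1), the reverse inclusion says that
$$U^c\notin\mathcal K\implies\Box U\cap\psi(\mathcal K)\ne\emptyset\qquad\text{for every open }U.$$
By (3), the premise says that $U$ meets every member of $\mathcal K$. The conclusion says that $U$ contains a compact saturated set meeting every member of $\mathcal K$. Requiring this for all $\mathcal K$ is precisely (KC). ∎

The formulas also give $\phi\psi\phi=\phi$ and $\psi\phi\psi=\psi$, as for any polarity. So if either map is bijective, the other is its inverse, and the same criterion describes when $\phi$ alone, or $\psi$ alone, is an isomorphism.

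## 4. Further consequences of the lemma

This section is not needed for Theorem 1.

### Property (KC) is consonance

The *lower Vietoris topology* on $\mathcal H(P)$ is generated by the sets $\{A:A\cap U\neq\emptyset\}$ for $U\in\sigma(P)$. Equivalently, its subbasic closed sets are the principal ideals of $\mathcal H(P)$.

For $K\in\mathcal Q(P)$, let $\Phi(K)=\{V\in\sigma(P):K\subseteq V\}$. The poset $P$ is *consonant* if, whenever $U\in\mathcal U\in\sigma(\sigma(P))$, some $K\in\mathcal Q(P)$ satisfies $U\in\Phi(K)\subseteq\mathcal U$.

**Theorem 4.** *Let $P$ be any poset.*

* (a) *An upper set of $\mathcal H(P)$ is Scott compact if and only if it is lower Vietoris compact, if and only if it is closed under filtered intersections.*
* (b) *The map $\Theta_P(\mathcal K)=\{U\in\sigma(P):U^c\notin\mathcal K\}$ is an order isomorphism $\mathcal{QH}(P)\to\sigma(\sigma(P))$.*
* (c) *$P$ has property (KC) if and only if it is consonant.*

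The lower Vietoris analogue of (b) is [2, Theorem 6.10]. That consonance implies (KC) is [5, Lemma 4.6].

*Proof.* (a) Principal ideals are Scott closed, so Scott compactness implies lower Vietoris compactness.

Suppose the upper set $\mathcal K$ is lower Vietoris compact, and let $(A_j)$ be a filtered family in $\mathcal K$. The principal ideals ${\downarrow}\{A_j\}$ form a filtered family of lower Vietoris closed sets, each meeting $\mathcal K$. So some member of $\mathcal K$ is contained in every $A_j$, and hence $\bigcap_jA_j\in\mathcal K$.

Lemma 2 gives the remaining implication.

(b) The formula for $\Theta_P$ is an order anti-isomorphism from the power set of $\mathcal H(P)$ to that of $\sigma(P)$. A family $\mathcal K$ is an upper set exactly when $\Theta_P(\mathcal K)$ is. It is closed under filtered intersections exactly when the complement of $\Theta_P(\mathcal K)$ is closed under directed unions. Now apply (a).

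(c) A set $K\in\mathcal Q(P)$ meets every member of $\mathcal K$ exactly when no open $V\supseteq K$ has $V^c\in\mathcal K$, that is, when $\Phi(K)\subseteq\Theta_P(\mathcal K)$. By (3), which holds in any poset, (KC) therefore says: for all $\mathcal K\in\mathcal{QH}(P)$ and $U\in\Theta_P(\mathcal K)$, some $K\in\mathcal Q(P)$ satisfies $U\in\Phi(K)\subseteq\Theta_P(\mathcal K)$. By (b), this is consonance. ∎

Thus condition (ii) of Theorem 1 can be replaced by "$L$ is consonant".

### The composite monad is double exponentiation

In the cartesian closed category of dcpos, $\sigma(L)$ is the exponential $[L\to\mathbb S]$, where $\mathbb S$ is the Sierpiński dcpo. The double exponentiation monad is $D(L)=\sigma(\sigma(L))$. Its action on maps, unit and multiplication are
$$Df(\mathcal U)=\{V:f^{-1}(V)\in\mathcal U\},\qquad e(x)=\{U:x\in U\},\qquad m(\mathbf U)=\{U:\widehat U\in\mathbf U\},$$
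where $\widehat U=\{\mathcal U\in D(L):U\in\mathcal U\}$.

Hou and Li's monad $T=\mathcal{QH}$ on well-filtered dcpos [5, Section 5] is given by
$$Tf(\mathcal K)={\uparrow}\{\overline{f(A)}:A\in\mathcal K\},\qquad \gamma(x)={\uparrow}\{{\downarrow}x\},$$
$$\rho(\mathbf K)={\uparrow}\Big\{\bigcup\mathcal C:\ \mathcal C\in\phi_{\mathcal H(L)}(\mathbf A)\text{ for some }\mathbf A\in\mathbf K\Big\},\qquad \mathbf K\in TT(L).$$
Here $\phi_{\mathcal H(L)}$ is the map $\phi$ for the dcpo $\mathcal H(L)$. They observe that $T$ is equivalent to double exponentiation in the core-compact case, and ask whether this extends to well-filtered dcpos satisfying (i) and (ii). It does, and neither condition is needed.

**Corollary 5.** *On the category of all well-filtered dcpos, $\Theta:T\to D$ is an isomorphism of monads.*

*Proof.* Each $\Theta_L$ is an isomorphism by Theorem 4(b). By (3), $\Theta_L(\mathcal K)$ consists of the open sets meeting every member of $\mathcal K$.

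An open set $V$ meets $\overline{f(A)}$ exactly when $f^{-1}(V)$ meets $A$, so $\Theta$ is natural. An open set meets ${\downarrow}x$ exactly when it contains $x$, so $\Theta\circ\gamma=e$.

For the multiplication, let $B\in\mathcal H(L)$. The largest $\mathcal C\in\mathcal{HH}(L)$ with $\bigcup\mathcal C\subseteq B$ is ${\downarrow}\{B\}$, and it meets an upper set $\mathcal K$ exactly when $B\in\mathcal K$. Hence $B\in\rho(\mathbf K)$ if and only if, for some $\mathbf A\in\mathbf K$, we have $B\in\mathcal K$ for all $\mathcal K\in\mathbf A$. Taking $B=U^c$ and negating gives
$$
\begin{aligned}
U\in\Theta_L(\rho(\mathbf K))
&\iff\text{every }\mathbf A\in\mathbf K\text{ meets }\Theta_L^{-1}(\widehat U)\\
&\iff\Theta_L^{-1}(\widehat U)\in\Theta_{T(L)}(\mathbf K)\\
&\iff U\in\big(m\circ D\Theta_L\circ\Theta_{T(L)}\big)(\mathbf K).
\end{aligned}
$$
So $\Theta$ preserves multiplication. ∎
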